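# A Short Proof of the Rate-Distortion Theorem for the Heegard-Berger Problem with Degraded Reconstruction Sets

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short, self-contained proof of Benammar and Zaidi's formula for the rate-distortion function of the Heegard-Berger problem with degraded reconstruction sets and arbitrary side information. The converse rests on an exact identity: the entropies of any function of the source, given either side information sequence, are $n$ times the two rate expressions in the formula. The direct part rests on one rejection-sampling lemma, and needs no typical sequences or elimination of auxiliary rates. The same argument proves the extension of the formula to common reconstruction.

## I. Introduction

Wyner and Ziv [1] found the least rate at which a source can be described to a decoder with side information. Heegard and Berger [2] asked the same question for two decoders that receive one description and have different side information. They gave an achievable rate and showed that it is optimal for degraded side information. Other solved cases include lossless reproduction of the whole source, due to Sgarro [3], products of degraded sources, due to Watanabe [4], and a class with conditionally less noisy side information, due to Timo, Oechtering and Wigger [5].

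Benammar and Zaidi [6] solved a case in which the demands of the decoders are ordered and the side information is arbitrary. The source is a pair $(S_1,S_2)$. Both decoders need $S_2$ losslessly, and Decoder 1 also needs $S_1$ within a given distortion. They also solved a lossy variant under Steinberg's common reconstruction constraint [7], and later extended the first result to a Gray-Wyner network [8]. The converse in [6] bounds the two rate expressions separately, with two uses of the Csiszár sum identity and several auxiliary Markov chains. The direct part uses typical sequences, three binnings and Fourier-Motzkin elimination. The lossy variant has its own converse and its own code.

In this work, we prove both theorems of [6] by one shorter argument. In the converse, a single telescoping sum evaluates both rate expressions exactly, and only one Markov chain has to be checked. In the direct part, the encoder samples the auxiliary sequences from their exact distribution, so that Chebyshev's inequality finishes the error analysis. We also prove that the minimum in the formula is attained, a point left implicit in [6]. Apart from basic properties of entropy, we use only Fano's inequality, Chebyshev's inequality, and the compactness of the convex hull of a compact set in $\mathbb R^m$.

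### A. Outline and Notation

Section II defines the two problems. Section III states the main theorem and relates our proof to earlier ones. Section IV treats common reconstruction. The appendices contain the proofs.

Alphabets are finite and logarithms are binary. We write $A-B-C$ for a Markov chain, $Z_i^j$ for $(Z_i,\dots,Z_j)$, $Z^j$ for $Z_1^j$, and $P^n_{A|B}$ for the $n$-fold product of $P_{A|B}$. For variables that already carry a subscript, time is the second subscript; thus $Y_{1,i+1}^n=(Y_{1,i+1},\dots,Y_{1,n})$. A minimum or infimum over the empty set is $+\infty$.

## II. Problem Setup and Definitions

Put $S=(S_1,S_2)$ and $X=(S,Y_1,Y_2)$, where $X$ has an arbitrary distribution. Let $\mathcal S$ be the support of $S$, and let $X_1,\dots,X_n$ be independent copies of $X$. For $j=1,2$, let $d_j:\mathcal S_j\times\hat{\mathcal S}_j\to\mathbb R_+$ be a distortion measure, extended to sequences by averaging over the letters.

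*Definition 1:* In a code of length $n$, the encoder sends $W=f(S^n)\in\{1,\dots,M_n\}$. Decoder 1 computes $(\hat S_1^n,\hat S_{2,1}^n)$ from $(W,Y_1^n)$, and Decoder 2 computes $\hat S_{2,2}^n$ from $(W,Y_2^n)$. The error probability $P_e$ is the probability that $\hat S_{2,1}^n$ or $\hat S_{2,2}^n$ differs from $S_2^n$. □

*Definition 2:* A rate $R$ is $D_1$-achievable if some sequence of codes has

$$\limsup_{n\to\infty}\tfrac1n\log M_n\le R,\qquad \limsup_{n\to\infty}\mathbb E\,d_1(S_1^n,\hat S_1^n)\le D_1,\qquad P_e\to0. \tag{1}$$

The infimum of these rates is $R(D_1)$. □

*Definition 3:* In the problem with common reconstruction, the encoder also computes a sequence $\hat S_{2,s}^n=g_s(S^n)$, which replaces $S_2^n$ in the definition of $P_e$. A rate is $(D_1,D_2)$-achievable if some sequence of codes satisfies (1) and $\limsup_n\mathbb E\,d_2(S_2^n,\hat S_{2,s}^n)\le D_2$. The infimum of these rates is $R(D_1,D_2)$. □

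*Remark 1:* These definitions correct two misprints in [6]. The rate condition there is reversed and lacks the factor $1/n$. Also, $g_s$ is printed there as a function of $W$, although the code in [6, Appendix B] lets it depend on the source. That dependence is necessary. If $S_1$ is constant, $Y_1=Y_2=S_2$, and zero Hamming distortion is required, then the formula of Theorem 2 below gives $0$, whereas reproducing $S_2^n$ from $W$ alone takes rate $H(S_2)$. □

## III. The Problem with One Distortion

### A. Main Result

*Theorem 1 ([6, Theorem 1]):* We have

$$R(D_1)=\min\max\Big\{H(S_2|Y_1)+I(U_0U_1;S_1|S_2Y_1),\ \ H(S_2|Y_2)+I(U_0;S_1|S_2Y_2)+I(U_1;S_1|U_0S_2Y_1)\Big\}. \tag{2}$$

The minimum is over all $(U_0,U_1)$ and all functions $\Phi$ such that $(U_0,U_1)-S-(Y_1,Y_2)$ and $\mathbb E\,d_1(S_1,\Phi(U_0,U_1,S_2,Y_1))\le D_1$.

**Proof:** See Appendix A.

The proof uses the following form of (2); compare [6, Remark 2]. Call $(U,V)$ a *test pair* if $(U,V)-S-(Y_1,Y_2)$, and put

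$$\rho_j=I(U;S|Y_j)+I(V;S|UY_1),\qquad j=1,2. \tag{3}$$

Let $\mathcal R$ be the set of triples $(R,D_1,D_2)$ for which some test pair and some functions $\phi,\psi$ satisfy

$$\max\{\rho_1,\rho_2\}\le R,\qquad \mathbb E\,d_1(S_1,\phi(U,V,Y_1))\le D_1,\qquad \mathbb E\,d_2(S_2,\psi(U))\le D_2. \tag{4}$$

For Theorem 1, take $d_2$ to be the Hamming distortion and $D_2=0$. The last condition then says that $S_2=\psi(U)$.

By the chain rule, the two terms in (2) are $\rho_1$ and $\rho_2$ for the test pair $U=(U_0,S_2)$, $V=U_1$. Conversely, a test pair with $S_2=\psi(U)$ gives the same two values in (2) with $U_0=U$, $U_1=V$. So Theorem 1 follows from the statement

$$R\text{ is }D_1\text{-achievable}\iff(R,D_1,0)\in\mathcal R, \tag{5}$$

together with the fact that $\mathcal R$ is closed, which makes the minimum attained.

*Remark 2:* The converse shows that for every function $T$ of $S^n$, one test pair satisfies both

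$$H(T|Y_1^n)=n\rho_1\qquad\text{and}\qquad H(T|Y_2^n)=n\rho_2.$$

Degradedness of the reconstruction sets is used only to choose $T$. Everything that Decoder 2 must produce can be appended to the message at negligible cost in both entropies, because Decoder 1 produces it too. □

### B. Discussion

The telescoping sum (7) below is a form of an identity of Csiszár and Körner [9, Chapter 17], and the telescoping proof is due to Kramer [10]. The closest earlier use is in [5], where it handles the difference between the two side information sequences. The remaining Wyner-Ziv term is treated there separately, and the resulting bound is shown to be tight under a less noisy hypothesis. The idea of appending the common output to the message, and essentially our choice of $U$, appear in [6, Appendix B].

Our simplification is to obtain the Wyner-Ziv term from the same sum, by treating the whole source $X$ as a third side information. The two auxiliary variables then come out nested, and both rate expressions hold with equality. The steps in [6] that insert variables through Markov chains and then discard others are no longer needed.

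Lemma 3 below is a one-way, fixed-length version of the sampling protocol of Braverman and Rao [11]. Related methods have been applied to Wyner-Ziv coding by Li and Anantharam [12] and by Phan and Khisti [13]. One could instead obtain the direct part from the Heegard-Berger bound, adding a step from symbol error to block error. That route rests on the covering, packing and conditional typicality lemmas, all of which Lemma 3 replaces. Lemma 2 is the usual convexity argument behind cardinality bounds.

## IV. The Problem with Common Reconstruction

*Theorem 2 ([6, Theorem 3]):* We have

$$R(D_1,D_2)=\min\Big[\max_{j=1,2}I(U_0\hat S_2;S|Y_j)+I(U_1;S|U_0\hat S_2Y_1)\Big]. \tag{6}$$

The minimum is over all $(U_0,U_1,\hat S_2)$ and all functions $\Phi$ such that $(U_0,U_1,\hat S_2)-S-(Y_1,Y_2)$, $\mathbb E\,d_1(S_1,\Phi(U_0,U_1,\hat S_2,Y_1))\le D_1$ and $\mathbb E\,d_2(S_2,\hat S_2)\le D_2$.

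**Proof:** See Appendix B.

## Appendix A
## Proof of Theorem 1

### A. Proof of converse

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of $X^n$. Then $X_Q$ is independent of $Q$ and has the law of $X$, so we identify $X$ with $X_Q$.

*Lemma 1:* Let $T$ be a function of $S^n$. Then

$$U=(Q,\,T,\,Y_2^{Q-1},\,Y_{1,Q+1}^n),\qquad V=(Q,\,T,\,X^{Q-1},\,Y_{1,Q+1}^n)$$

form a test pair, and $H(T|Y_j^n)=n\rho_j$ for $j=1,2$.

**Proof:** Given $Q=i$, the variable $V$ is a function of $(S_{1,i},S_{2,i})$ and of the letters $X_k$, $k\ne i$, which are independent of $X_i$. Hence $V-S-(Y_1,Y_2)$. Since $U$ is a function of $V$, we have a test pair, and (3) gives

$$\rho_1=I(V;X)-I(V;Y_1),\qquad \rho_1-\rho_2=I(U;Y_2)-I(U;Y_1).$$

Let $Z$ stand for either $X$ or $Y_2$, and put $C_i=(Z^{i-1},Y_{1,i+1}^n)$. Replace $Y_1^n$ by $Z^n$ one letter at a time:

$$
\begin{aligned}
H(T|Y_1^n)-H(T|Z^n)&=\sum_{i=1}^n\big[H(T|C_iY_{1,i})-H(T|C_iZ_i)\big]\\
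&=\sum_{i=1}^n\big[I(TC_i;Z_i)-I(TC_i;Y_{1,i})\big]\\
&=n\big[I(QTC_Q;Z)-I(QTC_Q;Y_1)\big].
\end{aligned}
\tag{7}
$$

The first sum telescopes. The second equality holds because $C_i$ is independent of $X_i$, and the third because $Q$ is independent of $X_Q$.

For $Z=X$, we have $(Q,T,C_Q)=V$ and $H(T|X^n)=0$, so (7) reads $H(T|Y_1^n)=n\rho_1$. For $Z=Y_2$, we have $(Q,T,C_Q)=U$, so (7) reads $H(T|Y_1^n)-H(T|Y_2^n)=n(\rho_1-\rho_2)$. □

Now take a sequence of codes satisfying (1), and apply Lemma 1 to $T=(W,S_2^n)$. By Fano's inequality, for $j=1,2$,

$$n\rho_j=H(W,S_2^n|Y_j^n)\le\log M_n+1+nP_e\log|\mathcal S_2|. \tag{8}$$

The variable $U$ determines $S_{2,Q}$. The pair $(V,Y_{1,Q})$ determines $(Q,W,Y_1^n)$, hence $\hat S_{1,Q}$, and $\mathbb E\,d_1(S_{1,Q},\hat S_{1,Q})$ is the distortion of the code. Taking $n$ large gives $(R+\epsilon,D_1+\epsilon,0)\in\mathcal R$ for every $\epsilon>0$. The next lemma lets us set $\epsilon=0$, which completes the converse.

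*Lemma 2:* For any $d_1$ and $d_2$, the set $\mathcal R$ is closed.

**Proof:** Replacing $V$ by the function $\phi(U,V,\cdot)$ preserves the distortions and does not increase $\rho_j$. So we may assume that $V$ takes values in the finite set $\mathcal F$ of maps $\mathcal Y_1\to\hat{\mathcal S}_1$, and that $\phi(U,V,Y_1)=V(Y_1)$.

For a pmf $\pi$ on $\mathcal S\times\mathcal F$ and a letter $c\in\hat{\mathcal S}_2$, define

$$\Gamma(\pi,c)=\Big(\pi_S,\ \big(I(V;S|Y_1)-H(S|Y_j)\big)_{j=1,2},\ \mathbb E\,d_1(S_1,V(Y_1)),\ \mathbb E\,d_2(S_2,c)\Big),$$

computed under $\pi_{SV}P_{Y_1Y_2|S}$. This map is continuous on a compact set, so the convex hull of its image is compact.

For a test pair, the average of $\Gamma(P_{SV|U=u},\psi(u))$ over $u$ consists of $P_S$, the two numbers $\rho_j-H(S|Y_j)$, and the two distortions. Conversely, every convex combination with first component $P_S$ arises in this way, with $U$ indexing its terms. The attainable values of $\rho_1$, $\rho_2$ and the distortions therefore form a translate of a slice of the hull, which is compact. Thus $\mathcal R$ is a compact set plus the nonnegative orthant, and is closed. □

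### B. Proof of achievability

Fix a finite set $\mathcal A$, an integer $L\ge1$ and a number $\gamma>0$. A *list* is an i.i.d. sequence $(a_k,t_k,\ell_k)_{k\ge1}$, uniform on $\mathcal A\times(0,1]\times\{1,\dots,L\}$. It is used as follows.

- A sender with a pmf $p$ on $\mathcal A$ finds the first index $N$ with $t_N\le p(a_N)$. It selects $a_N$ and transmits the label $\ell_N$.
- A receiver with a pmf $q$ on $\mathcal A$ finds the first index $k$ with $t_k\le\gamma q(a_k)$ and $\ell_k=\ell_N$. It outputs $\hat a=a_k$, or a fixed element if there is no such index.

*Lemma 3:* The selected element $a_N$ has law $p$, and

$$\mathbb P\{\hat a\ne a_N\}\le\mathbb P\{p(a_N)>\gamma q(a_N)\}+\gamma/L.$$

**Proof:** An entry equals $a$ and passes the sender's test with probability $p(a)/|\mathcal A|$. So $a_N\sim p$, and $N$ is geometric with mean $|\mathcal A|$.

If $p(a_N)\le\gamma q(a_N)$, then $N$ passes the receiver's test, and an error requires some $k<N$ to pass it too. The labels are independent of all the pairs $(a_k,t_k)$, and the event $\{N\ge k\}$ depends only on entries before $k$. Hence

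$$\sum_{k\ge1}\mathbb P\{k<N,\ t_k\le\gamma q(a_k),\ \ell_k=\ell_N\}\le\sum_{k\ge1}\mathbb P\{N\ge k\}\cdot\frac{\gamma}{|\mathcal A|}\cdot\frac1L=\frac\gamma L.\qquad\square$$

Now let $(U,V)$, $\phi$ and $\psi$ satisfy (4) with $S_2=\psi(U)$. The functions $\phi$ and $\psi$ act on sequences letter by letter, and pmfs conditioned on null events are chosen arbitrarily.

*Codebook generation:* Put $r_0=\max_jI(U;S|Y_j)$, $r_1=I(V;S|UY_1)$ and $\delta=n^{-1/4}$. Independently of each other and of $X^n$, draw list 0 on $\mathcal U^n$ and list 1 on $\mathcal V^n$, with parameters

$$\gamma_m=2^{n(r_m+\delta)},\qquad L_m=\lceil2^{n\delta}\gamma_m\rceil,\qquad m=0,1.$$

*Encoding:* Select $U^n$ from list 0 with $p=P^n_{U|S}(\cdot|S^n)$. Then select $V^n$ from list 1 with $p=P^n_{V|US}(\cdot|U^n,S^n)$. Send the two labels. The rate $\frac1n\log(L_0L_1)$ tends to $r_0+r_1=\max_j\rho_j\le R$.

*Decoding:* Decoder $j$ obtains $\hat U_j^n$ from list 0 with $q=P^n_{U|Y_j}(\cdot|Y_j^n)$, and outputs $\psi(\hat U_j^n)$. Decoder 1 then obtains $\hat V^n$ from list 1 with $q=P^n_{V|UY_1}(\cdot|\hat U_1^n,Y_1^n)$, and outputs $\phi(\hat U_1^n,\hat V^n,Y_1^n)$.

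*Analysis:* By Lemma 3, the triple $(X^n,U^n,V^n)$ consists of exactly $n$ independent copies of $(X,U,V)$. To bound the probability that some decoding fails, we may replace $\hat U_1^n$ by $U^n$ in the decoding of $V^n$, since they differ only after an earlier failure.

Apply Lemma 3 to the three decodings, conditionally on $X^n$ for list 0 and on $(X^n,U^n)$ for list 1. Unconditionally, $\log(p/q)$ at the selected sequence is a sum of $n$ bounded i.i.d. terms. Their mean is

$$H(U|Y_j)-H(U|S)=I(U;S|Y_j)\le r_0$$

for list 0, and $H(V|UY_1)-H(V|US)=r_1$ for list 1. By Chebyshev's inequality, each decoding fails with probability at most $O(1/(n\delta^2))+2^{-n\delta}$, which tends to $0$.

Let $\mathcal E$ be the event that a decoding fails, or that

$$d_1\big(S_1^n,\phi(U^n,V^n,Y_1^n)\big)>D_1+\delta\qquad\text{or}\qquad\psi(U^n)\ne S_2^n. \tag{9}$$

The first event in (9) has vanishing probability, again by Chebyshev's inequality, and the second has probability zero. So $\epsilon_n=\mathbb P(\mathcal E)\to0$.

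Almost surely the encoder's searches terminate on all of its finitely many inputs. Fix lists with this property for which the conditional probability of $\mathcal E$ is at most $\epsilon_n$. The resulting deterministic code has $P_e\le\epsilon_n$ and distortion at most $D_1+\delta+\epsilon_n\max d_1$. This proves (5), and with it Theorem 1. □

## Appendix B
## Proof of Theorem 2

Given the variables in (6), put $U=(U_0,\hat S_2)$ and $V=U_1$. Given a test pair and $\psi$, put $U_0=U$, $U_1=V$ and $\hat S_2=\psi(U)$. In both directions the bracket in (6) equals $\max_j\rho_j$. Since $\mathcal R$ is closed, it suffices to show that $R$ is $(D_1,D_2)$-achievable if and only if $(R,D_1,D_2)\in\mathcal R$.

### A. Proof of converse

Apply Lemma 1 to $T=(W,\hat S_{2,s}^n)$. Fano's inequality gives (8) with $\hat S_{2,s}^n$ and $\hat{\mathcal S}_2$ in place of $S_2^n$ and $\mathcal S_2$. The variable $U$ determines the $Q$-th letter of $\hat S_{2,s}^n$, and $(V,Y_{1,Q})$ determines $\hat S_{1,Q}$. These two letters have the expected distortions of the code. Hence $(R+\epsilon,D_1+\epsilon,D_2+\epsilon)\in\mathcal R$ for every $\epsilon>0$, and Lemma 2 finishes the proof.

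### B. Proof of achievability

Given a test pair and functions satisfying (4), use the code of Appendix A with $\hat S_{2,s}^n=\psi(U^n)$. Once the lists are fixed, this is a function of $S^n$. Replace the second event in (9) by $d_2(S_2^n,\psi(U^n))>D_2+\delta$, whose probability vanishes by Chebyshev's inequality. Outside $\mathcal E$, all three terminals hold $\psi(U^n)$. So $P_e\le\epsilon_n$, and the $j$-th distortion is at most $D_j+\delta+\epsilon_n\max d_j$. □
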